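\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\cI{\mathcal I}
\def\cH{\mathcal H}
\def\cY{\mathcal Y}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cB{\mathcal B}
\def\cU{\mathcal U}
\def\cC{\mathcal C}
\def\bL{\mathbf L}
\def\bD{\mathbf D}
\def\bJ{\mathbf J}
\def\bK{\mathbf K}
\def\dist{\operatorname{dist}}
\def\Up{\operatorname{Up}}

\begin{document}
\title{The Continued Logarithm Algorithm:\\ Gaussian Laws and the Conjectured Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Continued Logarithm ({\em CL}) algorithm computes gcd's with shifts and subtractions. Rotondo, Vall\'ee and Viola gave the first-order asymptotics of its mean number of steps and of shifts, and conjectured a closed form for the leading constant. We determine the distribution of these costs. They obey central and local limit theorems, with optimal speed in the central one, and all their moments are polynomials in $\log N$ up to an error $O(N^{-\gamma})$. The proof relies on the spectral gap of congruence subgroups. We then show, with an explicit numerical certificate, that the conjectured constant is wrong: the algorithm is slightly slower than predicted.
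\end{abstract}

\section{Introduction}

Gosper's continued logarithms \cite{Go} are continued fractions whose quotients are powers of two. On a rational $p/q$, the expansion is a gcd algorithm that needs no division. Shallit \cite{Sh} proved that it performs $K=O(\log q)$ steps and $S=O(\log^2q)$ shifts, and that both orders are attained.

Rotondo, Vall\'ee and Viola \cite{RVV} considered the uniform probability on the set $\Omega_N$ of coprime pairs $0<p<q\le N$. They added a dyadic component to the dynamical system studied by Chan \cite{Ch}, and obtained
$$\E_N[K]\sim\frac2H\log N,\qquad \E_N[S]\sim\frac{D}{\log2}\,\E_N[K],\qquad H=A-B .$$
With $L=\log(4/3)$, two of the constants are explicit:
$$D=\frac{\log2\,\log(3/2)}L=0.97693\ldots,\qquad A=\frac{\pi^2/6+2\,{\rm Li}_2(-1/2)}L-D=1.62352\ldots$$
For the dyadic constant $B$ they conjectured $D-B=\log 2$, which would give $2/H=1.49283\ldots$ The spectral propositions behind their theorem are stated in \cite{RVV} without proofs, and we do not use them. We know of no later improvement. Much more is known for Euclid's algorithm: Porter \cite{Po} obtained a power saving for the mean, Hensley \cite{He} a Gaussian law, and Baladi and Vall\'ee \cite{BV} limit theorems with optimal speed.

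\smallskip
Our first result, Theorem~\ref{main}, brings the {\em CL} algorithm to this level. For $C=K$, for $C=S$, and for other additive costs, we prove
$$\E_N[C]=\mu\log N+\mu_1+O(N^{-\gamma}),\qquad {\mathbb V}_N[C]=\varsigma^2\log N+\varsigma_1+O(N^{-\gamma}),$$
with $\varsigma>0$, and a Gaussian law with speed $O(1/\sqrt{\log N})$. Our second result, Theorem~\ref{false}, disproves the conjecture:
$$D-B<0.99998\,\log2 .$$

The general scheme is that of \cite{BV}, applied to the two-component system of \cite{RVV}. There are two new obstacles. First, the branches do not contract the dyadic variable, so that quasi-compactness must come from cancellation at high dyadic frequencies. This principle appears in work on Furstenberg measures \cite{Bo,BIS,Le}. Here the cancellation comes from the Kim--Sarnak bound \cite{KS}, together with the large dimension of representations, as exploited in \cite{SX}. Second, the generating function is the value at one point of a function that is only controlled in $L^p$. We recover this value from the dyadic separation of rationals.

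\paragraph{\bf\em Plan of the paper and notation.}
Section 2 studies the branches of the algorithm, and Section 3 their dyadic action. Section 4 contains the spectral analysis and the limit theorems. Section 5 deals with the conjecture. The dyadic valuation is denoted by $v$. The letter $\rho$ denotes a constant in $(0,1)$ which may change from line to line.

\section{The {\em CL} algorithm and its branches}

\paragraph{\bf\em The algorithm and its costs.}
A step sends $(p,q)$ to $(q-2^ap,2^ap)$. On $x=p/q\in\cI=[0,1]$, this is the map $T$ equal to $h_a^{-1}$ on $[2^{-a-1},2^{-a})$, where
$$h_a(x)=\frac{2^{-a}}{1+x}\quad\hbox{has the matrix}\quad M_a=\begin{pmatrix}0&1\\2^a&2^a\end{pmatrix},\qquad a\ge0 .$$
As in \cite{RVV}, the last exponent is $0$: the algorithm reaches $x=1$ and then makes one final step. Let $\cH^n$ be the set of branches $h=h_{a_1}\circ\dots\circ h_{a_n}$, and put $M_h=M_{a_1}\cdots M_{a_n}$ and $S(h)=\sum a_i$. The map $h\mapsto h(1)$ is a bijection from $\bigcup_{n\ge0}\cH^n$ onto $\cR={\mathbb Q}\cap(0,1]$.

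A {\em digit cost} is a real sequence $\kappa(a)=O(a+1)$ that is not identically zero. The total cost of $r=h(1)$ is $C(r)=\kappa(a_1)+\dots+\kappa(a_n)+\kappa(0)$. The choices $\kappa=1$ and $\kappa(a)=a$ give $K$ and $S$. If $q_r$ is the denominator of $r$, then $C(r)\ll\log^2(2q_r)$ by \cite{Sh}. We study the series
$$Z(s,\omega)=\sum_{r\in\cR}e^{i\omega C(r)}q_r^{-2s},\qquad \omega\in{\mathbb R}.$$
Real exponentials cannot be used here: by Shallit's worst case, $\sum e^{wS(r)}q_r^{-2s}$ diverges for all $s$ when $w>0$.

\paragraph{\bf\em Real size of a branch.}
Put $\ell_h=|h'(0)|$ and $\hat h=h_{a_n}\circ\dots\circ h_{a_2}$. The involution $x\mapsto-1-x$ conjugates each $h_a$ to its inverse. Hence the pole of $h$ is $-1-\hat h(0)$, and reversing a word changes the norm of its matrix by a bounded factor. For $n\ge1$ this gives
\begin{equation}\label{real}
|h'(x)|=\frac{\ell_h}{(1+t_hx)^2},\quad t_h=\frac1{1+\hat h(0)}\in[\tfrac12,1],\quad \ell_h\asymp\frac{2^{S(h)}}{\|M_h\|^2},\quad \ell_{\hat h}\gg\ell_h .
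\end{equation}
The density $\psi(x)=1/(L(1+x)(2+x))$ is invariant and ergodic for $T$ \cite{Ch}. It is fixed by ${\bf H}f=\sum_a|h_a'|\,f\circ h_a$. We shall use the bounds
\begin{equation}\label{sums}
\sum_{h\in\cH^n}\ell_h2^{\eta S(h)}\le2\cdot16^{\eta n}\ \ (0\le\eta\le\tfrac12),\qquad
\sum_{h\in\cH^n}\ell_h\big(2^{S(h)}\ell_h\big)^\eta\ll\rho^n\ \ (\eta>0),
\end{equation}
where $\rho$ depends on $\eta$. The first follows by H\"older's inequality from $\sum\ell_h\le2$, $\ell_h\le2^{-S(h)}$ and $\sum2^{-S(h)/2}\le4^n$. The second sum is the value at $0$ of the $n$-th iterate of $f\mapsto(1+x)^{-2\eta}{\bf H}f$ on the function $1$. Two iterations of this operator map $\psi$ to a function strictly below $\psi$ on all of $\cI$, which proves the bound.

\paragraph{\bf\em Dyadic size of a branch.}
Let $2^{G(h)}$ be the gcd of the entries of $M_h$, and put $d(h)=S(h)-2G(h)$. Then $0\le d\le S$, and $d$ is subadditive. Let $h$ be the branch of depth $n$ whose image contains $x$. By the theorems of Birkhoff and Kingman, almost everywhere and in $L^1$,
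$$-\tfrac1n\log\ell_h\to A,\qquad \tfrac1nS(h)\log2\to D,\qquad \tfrac1nG(h)\to g,$$
for a constant $g$. We set
$$B=D-2g\log2,\qquad H=A-B .$$
Theorem~\ref{main} will show that these are the constants of \cite{RVV}. The conjecture thus reads $g=1/2$.

\begin{proposition}\label{good}
One has $g\ge0.4$. Put $\beta(h)=2^{3d(h)/2}\ell_h^{25/64}$. There is $\delta\in(0,\log2)$ such that the sets
${\mathcal G}_n=\{h\in\cH^n:\beta(h)\le e^{-\delta n},\ S(h)\le5n\}$ satisfy $\sum_{h\in\cH^n\setminus{\mathcal G}_n}\ell_h\ll e^{-\delta n}$.
\end{proposition}

\begin{proof}
Draw $x$ uniformly in $\cI$. By \eqref{real}, each digit after the first is at least $k$ with probability at least $3/(2^{k+1}+1)$, whatever the previous digits. Apply the steps given by these digits to an independent Haar-random primitive vector $(p,q)\in\Z_2^2$, removing common factors $2$ after each step. The steps multiply to the adjugate of $\pm M_h$, so the mean number of factors removed is $\E[G(h)]+O(1)$.

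Let $m=v(q/p)$. A step removes $\min(a,m^+)$ factors. The next value $m'$ is $0$ if $a<m$, is negative if $a=m$, and is $a-m$ if $a>m$. Let $f(m)$ equal $0.18$, $0$, $0.42$, $0.63$, $0.76$ for $m<0$, $m=0$, $1$, $2$, $m\ge3$. The quantity $\min(a,m^+)+f(m')-f(m)$ is nondecreasing in $a$. Its conditional mean is therefore at least
$$0.409,\ 0.416,\ 0.416,\ 0.430,\ 0.416,\ 0.440\quad\hbox{for}\quad m<0,\ m=0,1,2,3,\ m\ge4 .$$
Summing over the steps gives $g\ge0.4$. Consequently $\frac32B<0.634<\frac{25}{64}A$, and $\frac1n\log\beta(h)$ tends in $L^1$ to a negative constant.

The weights $\pi_h(x)=|h'(x)|\psi(hx)/\psi(x)$ are $\asymp\ell_h$, and their sum over $\cH^n$ is $1$. At some depth we thus have $\sum\pi_h(x)\log\beta(h)\le-1$ for all $x$, and then $\sup_x\sum\pi_h(x)\beta(h)^\eta<1$ for a small $\eta>0$. As $\beta$ is submultiplicative, $\sum_{\cH^n}\ell_h\beta(h)^\eta\ll\rho^n$. Markov's inequality, applied to this bound and to \eqref{sums}, ends the proof.\qed
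\end{proof}

\section{The extended system and its operator}

\paragraph{\bf\em The dyadic component.}
Let $\cY={\mathbb P}^1({\mathbb Q}_2)$. Its points are represented by primitive vectors, and the distance is $|pq'-p'q|_2$. Let $dy$ be the $GL_2(\Z_2)$-invariant probability. For $j\ge1$, a ball of radius $2^{-j}$ has measure $\frac232^{-j}$, and $E_j$ denotes averaging over such balls.

The Jacobian of $h$ at the point $y$ represented by $\xi$ is $|h'(y)|_*=|\det M_h|_2/\|M_h\xi\|_2^2$. By the Smith normal form, there is a point $y_h$ such that
\begin{equation}\label{smith}
|h'(y)|_*=2^{-d(h)}\max\big(2^{-d(h)},\dist(y,y_h)\big)^{-2},
\end{equation}
and likewise for $h^{-1}$. On a ball of radius $2^{-j}$ with $j>d(h)$, the Jacobian is constant, and $h$ is a similarity onto a ball, with the Jacobian as ratio. For $r\in\cR$,
\begin{equation}\label{prod}
|h'(r)|\,|h'(r)|_*=(q_r/q_{h(r)})^2 .
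\end{equation}

\paragraph{\bf\em The transfer operator.}
Following \cite{RVV}, let $\underline T(x,y)=(h_a^{-1}x,h_a^{-1}y)$, where $a$ is the first digit of $x$, and let
$$\bL_{s,\omega}F(x,y)=\sum_{a\ge0}e^{i\omega\kappa(a)}\,|h_a'(x)|^s\,|h_a'(y)|_*^s\,F(h_ax,h_ay).$$
For $\Re s=1$ and real $\omega$ this is a contraction of $L^1(dx\,dy)$, and $\bL_{1,0}$ is the density transformer of $\underline T$.

\paragraph{\bf\em Cancellation at high frequencies.}
We use one deep result \cite{KS}: for every principal congruence subgroup $\Gamma$ of $SL_2(\Z)$, the spectrum of the Laplacian on the functions of mean zero in $L^2(\Gamma\backslash{\mathbb H})$ lies in $[\frac14-(\frac7{64})^2,\infty)$. By the Selberg transform \cite{Iw}, integration over hyperbolic balls of radius $\log X+O(1)$ then has norm $O(X^{39/64})$ on these functions, uniformly in $\Gamma$.

\begin{proposition}\label{high}
Let $n$ be even, $\Re s=1$ and $|c_h|\le\ell_h$. If $f\in L^2(\cY)$ and $E_{6n}f=0$, then
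$$\Big\|\sum_{h\in{\mathcal G}_n}c_h\,|h'|_*^s\,f\circ h\Big\|_2\ll n^2e^{-\delta n/2}\|f\|_2 .$$
\end{proposition}

\begin{proof}
Put $k=6n$. For $z\in{\mathbb H}$, let $m(z)$ be the number of $\gamma\in SL_2(\Z)$ with $\dist(z,\gamma z)\le2$. We first prove, for $f_1\in L^2(\cY)$ and $X\ge1$,
\begin{equation}\label{hecke}
\sum_{\dist(i,\gamma z)\le\log X}|\langle f\circ\gamma,f_1\rangle|^2\ll\big(2^{-k}X+m(z)^{1/2}X^{39/64}\big)\|f\|_2^2\|f_1\|_2^2 .
\end{equation}
By density we may assume that $f$ and $f_1$ are locally constant. They then lie in a representation $\pi$ of a finite group $SL_2(\Z/2^j\Z)$. With $\Pi=\pi\otimes\bar\pi$, $w=f\otimes\bar f$ and $w_1=f_1\otimes\bar f_1$, the summand is $\langle w,\Pi(\gamma)w_1\rangle\ge0$.

Let $\Phi(\zeta)$ be the sum of $\Pi(\gamma)w$ over the $\gamma$ with $\dist(\zeta,\gamma i)\le1$, and define $\Phi_1$ in the same way from $w_1$ and $z$. On a fundamental domain, their $L^2$ norms are $O(\|w\|)$ and $O(m(z)^{1/2}\|w_1\|)$. Let $\mathcal A$ denote integration over balls of radius $2+\log X$. By unfolding and positivity, the left side of \eqref{hecke} is $\ll\langle{\mathcal A}\Phi,\Phi_1\rangle$. The components of mean zero give the second term of \eqref{hecke}.

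The constant components give $O(X)$ times the average of the summand over the finite group. By Schur orthogonality, this average is at most $\|f\|_2^2\|f_1\|_2^2$ divided by the least dimension of an irreducible subspace $V\subset\ker E_k$. The translation $y\mapsto y+2^k$ acts nontrivially on $V$. Otherwise its conjugate by $y\mapsto-1/y$ would also act trivially, and $E_k$ would fix $V$. So $y\mapsto y+1$ has an eigenvalue of order at least $2^{k+1}$. Conjugation by diagonal matrices raises this eigenvalue to all odd square powers, whence $\dim V\ge2^{k-2}$. This proves \eqref{hecke}.

Now split ${\mathcal G}_n$ into $O(n^2)$ classes on which $d(h)=d$ and $\ell_h\asymp1/X$. In a class, write $2^{-G(h)}M_h=\gamma b$, with $\gamma\in SL_2(\Z)$ and $b$ one of the $O(2^d)$ primitive Hermite matrices of determinant $2^d$. By \eqref{real}, $\dist(i,\gamma bi)\le\log X+O(1)$. Moreover $\dist(i,bi)\le d\log2+O(1)$, so that $m(bi)\ll2^d$.

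A change of variables gives $\langle|h'|_*^sf\circ h,f_1\rangle=\langle f\circ\gamma,f_b\rangle$, where $f_b$ does not depend on $\gamma$ and $|f_b|=|f_1\circ b^{-1}|$. The function $\sum_b|b'|_*$ is continuous and $SL_2(\Z)$-invariant, hence constant, and each term has integral $1$. Thus $\sum_b\|f_b\|_2^2\ll2^d\|f_1\|_2^2$. Since $\sum\ell_h^2\ll1/X$ on the class, the Cauchy--Schwarz inequality and \eqref{hecke} bound its contribution to the operator norm by
$$O\big((2^{d-k}+2^{3d/2}X^{-25/64})^{1/2}\big)=O(e^{-\delta n/2}).\eqno\qed$$
\end{proof}

\section{Functional analysis and limit laws}

\paragraph{\bf\em The functional space.}
Let $\cF_p=L^p(\cY;C^1(\cI))$. From now on $p>1$ is an exponent, and $\eta=1-1/p$. By \eqref{smith}, the term of $\bL^n_{s,\omega}$ indexed by $h$ has norm
\begin{equation}\label{branch}
\ll(1+|s|)\,\ell_h^{\Re s}\,2^{|\Re s-1/p|S(h)} .
\end{equation}
For small $\eta$, the operator $\bL_{s,\omega}$ is therefore analytic for $\Re s$ near $1$ and $\omega$ near the real axis.

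\begin{proposition}\label{qc}
There is $p\in(1,1.1)$ such that, on $\cF=\cF_p$, the essential spectral radius of $\bL_{s,\omega}$ is less than $1$ whenever $\Re s=1$ and $\omega$ is real.
\end{proposition}

\begin{proof}
Let $n$ be even, and let $\bf B$ be the Bernstein operator of degree $m=\lceil e^{\delta n/12}\rceil$ in the variable $x$. It contracts $C^1$, and $\sup|f-{\bf B}f|\le m^{-1/2}\sup|f'|$. Separating the branches of ${\mathcal G}_n$ from the others, write
$$\bL^n=\bL^n(1-{\bf B})+\bL_{\rm bad}{\bf B}+\bL_{\rm good}{\bf B}(1-E_{6n})+\bL_{\rm good}{\bf B}E_{6n}.$$
The last operator has finite rank. In the bounds below, the implied constants may depend on $s$. By \eqref{sums}, the first operator has norm
$$\ll\sum\ell_h2^{\eta S(h)}(m^{-1/2}+\ell_h)\ll16^{\eta n}e^{-\delta n/24}+\rho^n .$$
The second has norm $\ll16^{\eta n}e^{-\delta n/2}$, by Proposition~\ref{good} and the Cauchy--Schwarz inequality. Both bounds tend to $0$ if $\eta$ is small.

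The third operator has norm $O(1)$ on $\cF_1$. On $\cF_2$, write ${\bf B}(1-E_{6n})F=\sum_{j\le m}B_j(x)f_j(y)$ in the Bernstein basis. The coefficients $|h'(x)|^sB_j(hx)$ and their first two derivatives are $O(m^2\ell_h)$. Bound the $C^1$ norm by the Sobolev $H^2$ norm in $x$, and apply Proposition~\ref{high} for each $x$ and $j$. This gives the norm $O(m^3n^2e^{-\delta n/2})$, which tends to $0$. By the Riesz--Thorin theorem, the norm on $\cF_p$ tends to $0$ as well.\qed
\end{proof}

Since these operators contract $L^1$, their spectral radius on $\cF$ is at most $1$, and their eigenvalues of modulus $1$ are semisimple. Every $L^1$ eigenfunction with an eigenvalue of modulus $1$ belongs to $\cF$. To see this, approximate it by elements of $\cF$ and take Ces\`aro means, which converge to the finite-dimensional eigenspace.

\paragraph{\bf\em Spectral properties on the line $\Re s=1$.}
Assertion $(b)$ below is an estimate of Dolgopyat type \cite{Do}. Its proof adapts the oscillatory integral method of \cite{BV}.

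\begin{proposition}\label{spec}
Let $\omega$ and $\tau$ be real.

$(a)$ If $\bL_{1,\omega}$ has an eigenvalue $\zeta$ of modulus $1$, then $e^{i\omega\kappa(a)}=\zeta$ for all $a$. The operator $\bL_{1,0}$ has a spectral gap, and its eigenvalue $1$ is simple, with a positive invariant density $\Psi$.

$(b)$ There is $\gamma>0$ such that $\|\bL^n_{s,\omega}\|\ll|s|^{O(1)}\rho^n$ for $|\Re s-1|\le\gamma$ and $|\Im s|$ large, uniformly in $\omega$.

$(c)$ If $\tau\ne0$, the spectral radius of $\bL_{1+i\tau,\omega}$ is less than $1$.
\end{proposition}

\begin{proof}
$(a)$ Let $F$ be an eigenfunction. The two sides of $|F|\le\bL^n_{1,0}|F|$ have the same integral. Hence, for almost every $y$ and every $x$, all nonzero terms of $\zeta^{-n}\bL^n_{1,\omega}F(x,y)$ have the same argument. Replacing $F(hx,hy)$ by $F(h0,hy)$ in this sum costs $O(\sum\ell_h^2)=o(1)$ in $L^1(dy)$. Since $|h'(x)|/\ell_h\in[\frac14,1]$, we obtain $F(x,y)\in[\frac14,1]\cdot F(0,y)$.

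So $u=F/|F|$, set to $0$ where $F=0$, depends only on $y$. It satisfies
$$e^{i\omega\kappa(a)}u(h_ay)=\zeta u(y)\qquad\hbox{whenever }u(h_ay)\ne0 .$$
The set $Y=\{u\neq0\}$ thus satisfies $h_a^{-2}Y\subset h_a^{-1}Y\subset Y$. But $2^{-a}M_a^2\in SL_2(\Z)$ preserves $dy$. These inclusions are therefore equalities up to null sets, and the relation holds almost everywhere.

It follows that $u$ is invariant under the commutator subgroup of the group generated by the $h_a$. This group contains $y\mapsto2y$ and $y\mapsto2y+1$, so its commutator subgroup contains the translations by $\Z[1/2]$. They are dense in ${\mathbb Q}_2$, so $u$ is constant, and the first claim follows. For $\omega=0$, the number $1$ is an eigenvalue because the integral is preserved. It is simple because every eigenfunction has constant argument, and hence a nonzero integral.

\smallskip
$(b)$ First let $s=1+i\tau$. Put $\Phi(y)=\sup_x|F|+|\tau|^{-1}\sup_x|\partial_xF|$ and $\|F\|_\tau=\|\Phi\|_p$. The corresponding function for $\bL^n_{s,\omega}F$ is
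$\ll\sup_x\bL^n_{1,0}|F|+\sum\ell_h^2|h'|_*\,\Phi\circ h$.
Apply $(a)$ to $(|F|^2+\varepsilon^2)^{1/2}$, let $\varepsilon\to0$, and use \eqref{sums}. This gives
\begin{equation}\label{LY}
\|\bL^n_{s,\omega}F\|_\tau\ll\|F\|_{L^1}+\rho^n|\tau|\,\|F\|_\tau .
\end{equation}
Next we bound $\|\bL^n_{s,\omega}F\|_{L^1}$ for $n=\lfloor\frac18\log|\tau|\rfloor$. The branches with $\ell_h<1/|\tau|$ contribute at most $|\tau|^{-1/2}4^n\|F\|_\tau$. Split the others into $O(\log^2|\tau|)$ classes on which $a_1$ is fixed and $\ell_h\asymp2^{-j}$. In a class, the intervals $\hat h(\cI)$ have disjoint interiors and lengths $\gg2^{-j}$. By \eqref{real}, an interval of length $2^{-j}$ contains $t_h$ for only $O(1)$ branches $h$ of the class.

Fix $y$ and put $b_h=\ell_h|h'(y)|_*\Phi(hy)$. In the scalar product in $L^2(dx)$ of the terms indexed by $h$ and $k$, the phase has derivative $2\tau(t_k-t_h)/((1+t_hx)(1+t_kx))$. The amplitude has $C^1$ norm $\ll|\tau|2^{-j}b_hb_k$. One integration by parts bounds the product by $O(b_hb_k\min(1,2^{-j}/|t_h-t_k|))$. The sum over the class therefore has $L^2(dx)$ norm
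$$\ll(\log|\tau|)^{1/2}\Big(\sum b_h^2\Big)^{1/2}\le(\log|\tau|)^{1/2}\Big(\sum b_h^p\Big)^{1/p}.$$
Now $\int b_h^p\,dy\le\ell_h(2^{S(h)}\ell_h)^{p-1}\|F\|^p_\tau$. By \eqref{sums}, $\|\bL^n_{s,\omega}F\|_{L^1}\ll|\tau|^{-\varepsilon}\|F\|_\tau$ for some $\varepsilon>0$. With \eqref{LY}, we get $\|\bL^{n'}_{s,\omega}\|_\tau\ll|\tau|^{-\varepsilon}$ for some $n'\asymp\log|\tau|$.

This bound holds, with the same $n'$, on the vertical diameter of a small disc of fixed radius about $1+i\tau$. On the whole disc $\|\bL_{s,\omega}\|_\tau=O(1)$, so that $\|\bL^{n'}_{s,\omega}\|_\tau\le|\tau|^{O(1)}$. The two-constants theorem on each half-disc gives $\|\bL^{n'}_{s,\omega}\|_\tau\le|\tau|^{-\varepsilon/2}$ for $\Im s=\tau$ and $|\Re s-1|\le\gamma$. Iterating proves $(b)$.

\smallskip
$(c)$ Suppose that $F$ is an eigenfunction with an eigenvalue of modulus $1$. As in $(a)$, equality holds in the triangle inequality. Then $|F|(F/|F|)^m$ is an $L^1$ eigenfunction of $\bL_{1+im\tau,m\omega}$, again with an eigenvalue of modulus $1$. For large $m$ this contradicts $(b)$.\qed
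\end{proof}

Near $(1,0)$ there is thus an analytic dominant eigenvalue $\lambda(s,\omega)$. Let $\bar\kappa$ be the mean cost of the first digit under $\psi$.

\begin{proposition}\label{sigma}
Near $(1,0)$, the equation $\lambda(s,\omega)=1$ has the unique solution
$$s=\sigma(\omega)=1+i\,\frac{\bar\kappa}H\,\omega-\frac{\varsigma^2}4\,\omega^2+O(\omega^3),\qquad\hbox{with }\varsigma>0 .$$
\end{proposition}

\begin{proof}
Let $J$ be the inverse of the Jacobian of $\underline T$. Then $\partial_s\lambda(1,0)=\E_\Psi[\log J]$ and $\partial_\omega\lambda(1,0)=i\bar\kappa$, since $\Psi$ has the marginal $\psi$. By \eqref{smith}, the function $\log|(h^{-1})'|_*+d(h)\log2$ is bounded in $L^{1/\eta}(dy)$, uniformly in $h$. By H\"older's inequality, $n\,\E_\Psi[\log J]=\E_\psi[\log\ell_h+d(h)\log2]+O(1)$. Hence $\partial_s\lambda(1,0)=-A+B=-H<0$, and $\sigma$ exists.

Let $\varphi=\kappa+(\bar\kappa/H)\log J$. It has mean zero, and its Birkhoff sums satisfy $\E_\Psi[e^{i\omega\varphi_n}]=\int\bL^n_{1+i\omega\bar\kappa/H,\omega}\Psi$. Differentiating twice gives $\E_\Psi[\varphi_n^2]=-H\sigma''(0)\,n+O(1)$, so that $\sigma''(0)\le0$.

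If $\sigma''(0)=0$, the sums are bounded in $L^2(\Psi)$, so $\varphi=u\circ\underline T-u$ for a real function $u$. For every real $\omega$, the function $e^{i\omega u}\Psi$ is then fixed by $\bL_{1+i\omega\bar\kappa/H,\omega}$. Proposition~\ref{spec} forces first $\bar\kappa=0$ and then $\kappa=0$, which is excluded.\qed
\end{proof}

\paragraph{\bf\em Return to the generating function.}
By \eqref{prod}, $Z(s,\omega)$ is formally $e^{i\omega\kappa(0)}$ times the value of $(1-\bL_{s,\omega})^{-1}1$ at $(1,1)$. Elements of $\cF$ have no point values in $y$. We therefore average around each rational, at the scale given by its denominator.

\begin{proposition}\label{cont}
Let $\omega$ range over a compact real set. There is $\gamma>0$ such that $Z(s,\omega)$ continues meromorphically to $\Re s\ge1-\gamma$. A pole can occur only where $1$ is the dominant eigenvalue of $\bL_{s,\omega}$. Elsewhere $Z$ is $C^\infty$ in $\omega$, and each derivative is $|s|^{O(1)}$ for large $|\Im s|$. Near $(1,0)$, the function $(1-\lambda)Z$ is holomorphic in $s$ and $C^\infty$ in $\omega$.
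\end{proposition}

\begin{proof}
By Proposition~\ref{spec}, near each point of the line $\Re s=1$, the operator $\bL=\bL_{s,\omega}$ has either a simple dominant eigenvalue $\lambda$ or spectral radius less than $1$. In the second case put $\lambda=0$. The series
$$F=1+\sum_{n\ge0}(\bL^{n+1}1-\lambda\bL^n1)$$
has terms of norm $\ll|s|^{O(1)}\rho^n$, and $F=1-\lambda+\bL F$. The operator $1-E_j$ kills the contribution to $\bL^n1$ of every branch with $S(h)<j$. By \eqref{branch}, it maps the $n$-th term to a function of norm $\ll|s|e^{O(n)}2^{-j/2}$. A weighted geometric mean of these two bounds gives, for some $\varepsilon>0$,
\begin{equation}\label{besov}
\|F-E_jF\|\ll|s|^{O(1)}2^{-\varepsilon j}.
\end{equation}
We omit the factors $|s|^{O(1)}$ from now on.

Let $\cR_j=\{r:2^{j-1}\le q_r^2<2^j\}$. Two elements of $\cR_j$ are at dyadic distance greater than $2^{-j}$. For $f\ge0$ and $\cR'\subset\cR_j$, H\"older's inequality therefore gives
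\begin{equation}\label{sep}
\sum_{r\in\cR'}2^{-j}E_jf(r)\ll\min\big(\|f\|_1,\ (2^{-j}\#\cR')^\eta\|f\|_p\big).
\end{equation}
For $r\in\cR_j$, put $F^\flat(r)=E_jF(r,r)$ and
$$\Delta(r)=F^\flat(r)-(1-\lambda)-\sum_{a\ge0}e^{i\omega\kappa(a)}(q_r/q_{h_ar})^{2s}F^\flat(h_ar).$$
For $\Re s>1$, the series $\sum q_r^{-2s}F^\flat(r)$ converges absolutely, by \eqref{sep}. Each element of $\cR\setminus\{1\}$ equals $h_ar$ for exactly one pair $(r,a)$. The sum over $\cR$ thus telescopes:
\begin{equation}\label{tele}
(1-\lambda)Z(s,\omega)=e^{i\omega\kappa(0)}F^\flat(1)-\sum_{r\in\cR}e^{i\omega C(r)}q_r^{-2s}\Delta(r).
\end{equation}

We show that the last series converges for $|\Re s-1|\le\gamma$. Let $r\in\cR_j$ and $r'=h_ar\in\cR_{j'}$. Since $F=1-\lambda+\bL F$, the quantity $q_r^{-2s}\Delta(r)$ is the sum over $a$ of $e^{i\omega\kappa(a)}$ times
\begin{equation}\label{diff}
q_r^{-2s}|h_a'(r)|^s\,E_j\big[|h_a'|_*^s\,F(r',h_a\,\cdot)\big](r)-q_{r'}^{-2s}E_{j'}F(r',r').
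\end{equation}

{\em The case $a<j$.} Here $h_a$ is a similarity on the ball. By \eqref{prod}, the first term equals $q_{r'}^{-2s}E_kF(r',r')$, where $2^k=2^j|h_a'(r)|(q_{r'}/q_r)^2$. As $1/q_{r'}\le r'<2^{-a}$, we have $j'/2-3\le k\le j'$. Apply \eqref{sep} at level $j'$ to $\sum_k\sup_x|E_kF-E_{j'}F|$, and use \eqref{besov}. The sum of the absolute values of \eqref{diff} over $r'\in\cR_{j'}$ is $\ll j'2^{(\gamma-\varepsilon/2)j'}$.

{\em The case $a\ge j$.} We bound the two terms separately. By \eqref{sep} and a change of variables, the first terms sum over $r\in\cR_j$ to $O(2^{\gamma j-(1-2\gamma)a})$, which is summable over $a\ge j\ge1$. For the second terms, $q_{r'}\le2^{a+1}q_r\le2^{3a/2+1}$, so that $r'\ll q_{r'}^{-2/3}$. Only $O(2^{2j'/3})$ elements of $\cR_{j'}$ are so small. By \eqref{sep}, they contribute $O(2^{(\gamma-\eta/3)j'})$.

For small $\gamma$, the identity \eqref{tele} therefore gives the continuation. Derivatives in $\omega$ only introduce powers of $n$, $S(h)$, $a$, $\log q_r$ and $|s|$ into these estimates, and the series still converge.\qed
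\end{proof}

\paragraph{\bf\em Final result on the distribution of costs.}

\begin{theorem}\label{main}
Let $C$ be the total cost associated with a digit cost $\kappa$. Let $\mu=2\bar\kappa/H$, and let $\varsigma>0$ be as in Proposition~\ref{sigma}. The following holds on $\Omega_N$.

$(a)$ For each $m\ge1$, there are a polynomial $P_m$ and $\gamma>0$ such that $\E_N[C^m]=P_m(\log N)+O(N^{-\gamma})$. In particular, for constants $\mu_1$ and $\varsigma_1$,
$$\E_N[C]=\mu\log N+\mu_1+O(N^{-\gamma}),\qquad{\mathbb V}_N[C]=\varsigma^2\log N+\varsigma_1+O(N^{-\gamma}).$$

$(b)$ Uniformly in $x\in\mathbb R$,
$${\mathbb P}_N\Big[\frac{C-\mu\log N}{\varsigma\sqrt{\log N}}\le x\Big]=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-t^2/2}dt+O\Big(\frac1{\sqrt{\log N}}\Big).$$

$(c)$ If the values of $\kappa$ are integers with gcd $1$, then uniformly in $k\in\Z$,
$${\mathbb P}_N[C=k]=\frac1{\varsigma\sqrt{2\pi\log N}}\exp\Big(-\frac{(k-\mu\log N)^2}{2\varsigma^2\log N}\Big)+O\Big(\frac1{\log N}\Big).$$
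All three assertions apply to $K$, with $\bar\kappa=1$, and to $S$, with $\bar\kappa=D/\log2$.
\end{theorem}

\begin{proof}
Replace the condition $q_r\le N$ by a smooth cutoff that falls from $1$ to $0$ on $[N,N+N^{1-\varepsilon}]$. This changes $\sum C(r)^me^{i\omega C(r)}$ by $O(N^{2-\varepsilon}\log^{2m}N)$. Apply Mellin inversion, and move the contour to $\Re s=1-\gamma$ by Proposition~\ref{cont}. The new integral is $O(N^{2-2\gamma+O_m(\varepsilon)})$.

For small $\omega$, the only pole is $\sigma(\omega)$, and $\Re\sigma(\omega)\le1$. Near it, the Mellin transform of the rescaled cutoff differs from that of the sharp cutoff by $O(N^{-\varepsilon})$. Choose $\varepsilon$ small and divide by $\#\Omega_N=3N^2/\pi^2+O(N\log N)$. We obtain a smooth function $V$, with $V(0)=1$, such that
\begin{equation}\label{qp}
\partial_\omega^m\Big(\E_N[e^{i\omega C}]-V(\omega)N^{2\sigma(\omega)-2}\Big)=O(N^{-\gamma_m})\qquad(|\omega|\le\omega_0,\ m\ge0).
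\end{equation}
Taking $\omega=0$ gives $(a)$.

The case $m=1$ shows that the difference in \eqref{qp} is $O(|\omega|N^{-\gamma_1})$. By Proposition~\ref{sigma}, for $\omega_0$ small enough,
$$\E_N[e^{i\omega(C-\mu\log N)}]-N^{-\varsigma^2\omega^2/2}\ll(|\omega|+|\omega|^3\log N)N^{-\varsigma^2\omega^2/4}+|\omega|N^{-\gamma_1}.$$
Esseen's smoothing inequality gives $(b)$.

Under the hypothesis of $(c)$, Proposition~\ref{spec} shows that $1$ is not in the spectrum for $\Re s=1$ and $\omega_0\le|\omega|\le\pi$. By compactness and Proposition~\ref{spec}$(b)$, the series $Z$ then has no pole in a fixed strip. The same contour shift gives $\E_N[e^{i\omega C}]\ll N^{-\gamma'}$ in this range, with $\gamma'>0$. Fourier inversion on $[-\pi,\pi]$ gives $(c)$.\qed
\end{proof}

By $(c)$, the laws of $K$ and $S$ have atoms of size $\asymp1/\sqrt{\log N}$, so the speed in $(b)$ is optimal.

\section{The constant $B$}

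We now prove that $g<1/2$. We bound $g$ by an average for a Markov chain, and we bound this average with explicit test functions. The numerical inequalities below concern explicit elementary functions and geometrically convergent series. They were evaluated in ordinary decimal arithmetic, not by an interval-arithmetic program, and are quoted with a safety margin. All the data needed to check them are printed here. Theorem~\ref{main} does not depend on this section.

\paragraph{\bf\em A Markov chain.}
For a function $f$ on $\cI$, put
$$\bD f(x)=\frac{1+x}{2+x}\,f\Big(\frac x2\Big),\qquad \bJ f(x)=\frac{f(h_0x)}{2+x},\qquad\bK=\sum_{k\ge0}\bD^k\bJ\bD^k .$$
Then $\bD^a\bJ f(x)=p_a(x)f(h_0(2^{-a}x))$, where $p_a(x)=\frac{1+x}{2^a+x}-\frac{1+x}{2^{a+1}+x}$.

Let $\bf P$ be the Markov operator on $\cI\times\cY$ that moves $(t,z)$ to $(t/2,z/2)$ with probability $\bD1(t)$, and otherwise to $(h_0t,h_0z)$. It preserves the compact convex set $\mathcal M$ of positive measures with first marginal $dt/(1+t)$. Each $m\in\mathcal M$ defines probabilities $\nu_x$ on $\cY$ by
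$$\nu_x(f)=\int k(x,t)f(z)\,dm(t,z),\qquad k(x,t)=\frac{(1+x)(1+t)}{(1+xt)^2}.$$
Write $\nu(f)$ for the function $x\mapsto\nu_x(f)$. If $m$ is stationary, substitution gives
\begin{equation}\label{stat}
\nu(f)=\bD\,\nu\big(f(\cdot/2)\big)+\bJ\,\nu(f\circ h_0).
\end{equation}
Let $\cB,\cU,\cC$ be the sets where $v(z)$ is positive, zero, negative, and let $b(x),u(x),c(x)$ be their $\nu_x$-masses. Every stationary $m$ satisfies
\begin{equation}\label{gbound}
L\,g\le\int\bD1(t)\,1_\cB(z)\,dm .
\end{equation}
Indeed, observe the chain just before its $h_0$-moves. It then has the stationary law $dm/(L(2+t))$, and it moves by $h_a$ with probability $\pi_{h_a}(t)$. So $n$ such moves compose to the branch $h$ of depth $n$ of a $\psi$-distributed real. On a primitive vector representing $z$, a common factor $2$ appears exactly at each halving with $z\in\cB$. At least $G(h)$ factors appear in all. Taking means gives \eqref{gbound}.

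\paragraph{\bf\em Haar functions.}
A {\em shell} is a set on which $v(z)$ is constant and finite. For $r\ge1$, let $\chi[z_0,r]$ equal $1$ on $z_0(1+2^{r+1}\Z_2)$, equal $-1$ on the other half of $z_0(1+2^r\Z_2)$, and vanish elsewhere. For $j\ge1$, put
$$\alpha_j=1_{v>j}-1_{v=j},\qquad\alpha_{-j}=1_{v<-j}-1_{v=-j}.$$
Composition with $z\mapsto z/2$ acts by
\begin{gather*}
1_\cB\to\tfrac12(1_\cB+\alpha_1),\qquad 1_\cU\to\tfrac12(1_\cB-\alpha_1),\qquad\alpha_{-1}\to1_\cC-1_\cU,\\
\alpha_j\to\alpha_{j+1}\ \ (j\ge1\hbox{ or }j\le-2),\qquad\chi[z_0,r]\to\chi[2z_0,r].
\end{gather*}
Composition with $h_0$ acts by
$$1_\cB\to1_\cC\to1_\cU\to1_\cB,\qquad\chi[1,j]\to\alpha_j\to\alpha_{-j}\to\chi[-1,j].$$
If $1$ is not in its support, it sends $\chi[z_0,r]$ to $\chi[z_1,r-v(z_0z_1)]$, where $z_1=1/z_0-1$.

\begin{proposition}\label{apriori}
There is a stationary $m\in\mathcal M$ such that:

$(i)$ $|\nu_x(\chi)|\le\frac13\nu_x(|\chi|)$ for every $\chi=\chi[z_0,r]$ and every $x\in\cI$;

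$(ii)$ $b\le0.35$, $u\le0.21$ and $c\le0.53$ on $[\frac12,1]$.
\end{proposition}

\begin{proof}
We use the coordinate $\zeta=x/(2+x)$. Put $s=\nu(\alpha_1)$, $s^\circ=0.111-0.13\zeta$, and $\varepsilon(m)=\max_{[0,2/3]}|s-s^\circ|$.

Modify the chain as follows. Before each move, with probability $1-\theta$, resample $z$ uniformly in its shell, or in its class modulo $4$ if $z\in\cU$. Fix $\theta_0<1$. Let $\theta\in[0,\theta_0]$ be a continuous function of $\varepsilon(m)$, equal to $\theta_0$ below $0.0319$ and to $0$ above $0.032$. The Schauder--Tychonoff theorem gives an $m$ that is stationary for its own $\theta$. We show that $\theta=\theta_0$ and that $(i)$ and $(ii)$ hold. A weak limit as $\theta_0\to1$ then proves the proposition.

On the right side of \eqref{stat}, the modification multiplies each $\chi$ other than $\pm\chi[1,1]$ by $\theta$. The composition rules give
\begin{gather}
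b=\tfrac12\bD(b+s)+\bJ c,\qquad u=\tfrac12\bD(b-s)+\bJ b,\qquad c=1-b-u,\label{root}\\
s=\bK\bD(c-u)-\bK\bJ^2s+\theta{\mathcal E},\label{seq}
\end{gather}
where ${\mathcal E}=\bK\bJ\bD\nu(\chi[-2,1])+\sum_{r\ge2}\bD^{r-1}\bK\bJ\nu(\chi[-1,r])$.

{\em Step 1: the three masses.} With $\tau=1-2t$, the $t$-marginal of $k(x,t)\,dm$ is $\frac12(1-\zeta^2)(1-\zeta\tau)^{-2}d\tau$. Integrating the absolute interpolation remainder of this kernel gives two bounds, valid for $|f|\le1$. First, $\nu(f)$ is within $0.002$ of its quadratic interpolant in $\zeta$ at $x=0,\frac12,1$. For the mass of a set the error is half of this. Second,
$$|\nu_{1/4}(f)-\tfrac49\nu_0(f)-\tfrac59\nu_{1/2}(f)|\le0.008 .$$
Write \eqref{root} at $x=0,\frac12,1$, and interpolate the masses at $\frac14$ and $\frac23$. Solving the linear system yields
\begin{align*}
b(\tfrac12)&=0.30007+0.02236\,s(0)+0.28553\,s(\tfrac14)-0.01669\,s(\tfrac12)\pm0.0006,\\
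u(\tfrac12)&=0.21205+0.03382\,s(0)-0.13942\,s(\tfrac14)+0.00589\,s(\tfrac12)\pm0.001 .
\end{align*}
The values at $0$ and $1$ follow exactly from \eqref{root}. Eliminate $s(\frac14)$ with the second bound, and interpolate. If $\varepsilon\ge\max(\varepsilon(m),0.03)$, we obtain
$$|c-u-X^\circ|\le0.34\,\varepsilon+0.005\quad\hbox{on }[0,\tfrac12],\qquad X^\circ=0.19+0.375\zeta .$$
If $\varepsilon(m)\le0.032$, we also obtain $(ii)$, together with
\begin{equation}\label{extra}
4u-2c\ge-0.1\ \hbox{ and }\ 4c-2u\ge1\ \hbox{ on }[0,\tfrac13],\qquad b\ge0.3\ \hbox{ on }[\tfrac12,\tfrac23].
\end{equation}
On $[0,\frac23]$ one has $\bK\bD1\le0.472$, $\bK\bJ1\le0.266$, $\bK\bJ^21\le0.103$, and $|\bK\bD X^\circ-\bK\bJ^2s^\circ-s^\circ|\le0.001$. By \eqref{seq},
\begin{equation}\label{close}
\varepsilon(m)\le0.472\,(0.34\,\varepsilon+0.005)+0.103\,\varepsilon+0.001+\theta\max_{[0,2/3]}|{\mathcal E}| .
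\end{equation}
If $\varepsilon(m)\ge0.032$, then $\theta=0$, and \eqref{close} fails for $\varepsilon=\varepsilon(m)$. Hence $\varepsilon(m)<0.032$. In particular $0.0465\le s\le0.143$ on $[0,\frac23]$.

{\em Step 2: proof of $(i)$.} Put $\Phi(f)=\nu(|f|+3f)$. Let $w\ge0$ be the least number such that $\Phi(\chi)\ge-w$ for all $\chi$; the family of the $\chi$ is closed under change of sign. On $[0,\frac23]$ we have $\bD1\le\frac58$ and $\bJ^21\ge\frac{15}{104}$. By \eqref{extra}, the two functions
$$\bD(4u-2c)+\bJ^2(b+3s),\qquad\bD(4c-2u)+\bJ^2(b-3s)$$
are nonnegative there. The composition rules then give $\Phi(\pm\alpha_{-1})\ge-w$ on $[0,\frac23]$. Next they give $\Phi(\pm\alpha_{-j})\ge-w$ on $\cI$ for $j\ge2$, and finally $\Phi(\pm\alpha_j)\ge-w$ on $[\frac12,1]$ for $j\ge1$.

Now apply \eqref{stat} to $|\chi|+3\chi$. Both values of $\Phi$ on the right are at least $-w$. The one that comes from halving is at least $-\theta w$, unless it concerns $\pm\chi[1,1]$, in which case this gain occurs one step later. Thus $w\le(1-(1-\theta)/4)\,w$, and $w=0$.

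{\em Step 3: the value of $\theta$.} On $[\frac12,1]$ we have $\bD\nu(1_{v=1})=u-\bJ b\le0.11$. By $(i)$, the mass of $-1+4\Z_2$ is at most $\frac23u-\bJ(s/2+b/6)\le0.116$ there. Since $\sum_{r\ge2}(2/3)^{r-2}\bD^{r-1}1<1$ on $[0,\frac23]$, assertion $(i)$ gives
$$|{\mathcal E}|\le\tfrac13\cdot0.266\,(0.11+0.116)<0.0201 .$$
With $\varepsilon=0.032$, \eqref{close} gives $\varepsilon(m)<0.0319$. Hence $\theta=\theta_0$.\qed
\end{proof}

\paragraph{\bf\em Final result on the constant.}

\begin{theorem}\label{false}
One has $g<0.49999$. Hence $D-B<0.99998\log2$, and the limit of $\E_N[K]/\log N$ is strictly larger than the value conjectured in {\rm\cite{RVV}}.
\end{theorem}

\begin{proof}
Take $m$ as in Proposition~\ref{apriori}, and put $\xi_0=0.55$ and $\xi_1=0.92$. For a row vector $w=(w_0,w_1)$ and a function $F=(F_0,F_1)$ on $\cY$, write
$$\langle w\rangle(t)=10^{-4}L\sum_iw_i\,k(\xi_i,t),\qquad[F]=\sum_i\nu_{\xi_i}(F_i).$$

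{\em Step 1: a test function that is constant on shells.} Put
\begin{align*}
\tilde b&=0.380745-0.2687\zeta+0.0538\zeta^2-0.0845\zeta^3,\\
\tilde u&=0.214297-0.0366\zeta-0.1013\zeta^2-0.0047\zeta^3,\qquad\tilde c=1-\tilde b-\tilde u .
\end{align*}
Let ${\bf e}_1=(-200,-74)$, ${\bf e}_2=(-10,-11)$, ${\bf e}_3=(-10,-1)$, and ${\bf e}_j=0$ for $j\ge4$. For $j\ge1$, define
$$\tilde n_0=\tilde c-\tilde u,\qquad\tilde n_j=\bD\tilde n_{j-1}+\langle{\bf e}_j\rangle,\qquad\tilde s_j=\sum_{k\ge0}\bD^k\bJ\tilde n_{j+k}.$$
These functions nearly solve \eqref{root}. The residuals
$$r_b=\tfrac12\bD(\tilde b+\tilde s_1)+\bJ\tilde c-\tilde b,\qquad r_u=\tfrac12\bD(\tilde b-\tilde s_1)+\bJ\tilde b-\tilde u,\qquad r_c=-r_b-r_u$$
are at most $8\cdot10^{-6}$ in absolute value on $\cI$. As an aid to checking, $\tilde s_1$ equals $0.111624$, $0.098641$, $0.084965$ at $x=0,\frac15,\frac12$, to within $10^{-6}$. Further, $|\bJ\tilde s_j-\langle{\bf t}_j\rangle|\le\langle(0.7,0)\rangle$ on $\cI$ for all $j\ge1$, where
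$${\bf t}_1=(715,59),\quad{\bf t}_2=(356,24),\quad{\bf t}_3=(174,12),\quad{\bf t}_j=2^{4-j}(85,6.5)\ \ (j\ge4).$$
Consider the function of $(t,z)$
$$V=2\tilde c\,1_\cB+2\tilde u\,1_\cU+2\tilde b\,1_\cC+\sum_{j\ge1}(\tilde n_j\alpha_j+\tilde s_j\alpha_{-j}),$$
with the coefficients evaluated at $t$. The composition rules give the exact identity
\begin{multline*}
\bD1\cdot1_\cB+{\bf P}V-V=\bD\tilde b+2(r_c1_\cB+r_u1_\cU+r_b1_\cC)\\
+\sum_{j\ge1}\big(\bJ\tilde s_j\cdot\chi[-1,j]-\langle{\bf e}_j\rangle\,\alpha_j\big).
\end{multline*}
Integrate it against $m/L$; the term ${\bf P}V-V$ disappears. The first term on the right gives $L^{-1}\int_0^{1/2}\tilde b(x)\,dx/(1+x)<0.499283$. The residuals give less than $0.000039$. Replacing each $\bJ\tilde s_j$ by $\langle{\bf t}_j\rangle$ costs at most $10^{-4}\cdot0.7\cdot0.21\sum_{j\ge0}(2/3)^j<0.000045$, by Proposition~\ref{apriori}. With \eqref{gbound},
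\begin{equation}\label{coarse}
g\le0.499367+10^{-4}\,[\Theta],\qquad\Theta=\sum_{j\ge1}\big({\bf t}_j\chi[-1,j]-{\bf e}_j\alpha_j\big).
\end{equation}

{\em Step 2: a test function inside the shells.} Put
$$\lambda_i(x)=\sqrt{\frac{1+\xi_i}{1+x}}\;\frac{x-\xi_{1-i}}{\xi_i-\xi_{1-i}},\qquad P_a(i,j)=p_a(\xi_i)\,\lambda_j\big(h_0(2^{-a}\xi_i)\big)\qquad(i,j\in\{0,1\}).$$
For $x\in[0.52,1]$ and $t\in\cI$, one has $|k(x,t)-\sum_j\lambda_j(x)k(\xi_j,t)|\le0.0045\,k(x,t)$. Iterating \eqref{stat} gives $\nu(f)=\sum_a\bD^a\bJ\nu(f\circ h_a)$. Apply this to the coordinates of a bounded row vector function $W$, and to their absolute values. It follows that
\begin{equation}\label{fine}
[\Theta]\le[R]+0.0045\,\big[|W|\big],\qquad R=\Theta-W+\sum_{a\ge0}(W\circ h_a)P_a ,
\end{equation}
where $|W|$ is taken coordinatewise. We choose the function $W$ of Figure~\ref{W}.

\begin{figure}[t]
\centering\small
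\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|c|c|c|}\hline
$e$&$(1,1)$&$(1,2)$&$(3,2)$\\\hline
$2$&$6,\,8$&&\\
$1$&$-108,\,-35$&$29,\,13$&$-53,\,-19$\\
$0$&$-717,\,-59$&$56,\,-26$&$-358,\,-24$\\
$-1$&$111,\,131$&$-59,\,-69$&$-10,\,8$\\
$-2$&$-24,\,-122$&$-4,\,1$&$15,\,65$\\
$-3$&$0,\,-83$&&$-1,\,-43$\\
$-4$&$4,\,-49$&&$2,\,-28$\\
$-5$&$3,\,-26$&&$2,\,-15$\\
$-6$&$2,\,-15$&&\\
$-7$&$1,\,-8$&&\\\hline
\end{tabular}

\medskip
\begin{tabular}{|r|c|c|c|c|c|c|}\hline
$e$&$(1,3)$&$(3,3)$&$(5,3)$&$(7,3)$&$(7,4)$&$(15,4)$\\\hline
$1$&&&&$-28,\,-10$&&\\
$0$&$-44,\,-5$&$-73,\,-18$&$11,\,0$&$-180,\,-13$&$-44,\,-7$&$-92,\,-6$\\
$-1$&$10,\,19$&&$-31,\,-37$&&&\\
$-2$&&$-8,\,-35$&&$-2,\,-15$&&\\
$-3$&&&&$0,\,24$&&\\\hline
\end{tabular}
\caption{\label{W}The function $W$. The entry in row $e$ and column $(n,r)$ is the vector coefficient of $\chi[2^en,r]$. All other coefficients vanish.}
\end{figure}

By Proposition~\ref{apriori}$(i)$, each half of a ball inside a shell carries at most $\frac23$ of its mass, and the same holds for the two halves of a shell. The conditional mean of a continuous function $f$ on a shell is therefore at most $\Up(f)$, defined recursively as follows. On a ball where $f$ is constant, $\Up(f)$ is that constant. Otherwise it is $\frac23$ of the larger plus $\frac13$ of the smaller of its values on the two halves.

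The composition rules give the Haar expansion of $R$. For $f=R$ the recursion is finite on each shell, except along the balls around $-1$, where it converges geometrically. For $e\le-8$, the function $R$ is $O(2^e)$ on the shell $v=e$. Coordinatewise, one obtains the following upper bounds.
\begin{center}\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
shell&$\ge2$&$1$&$0$&$-1$&$-2,\,-3$&$\le-4$\\\hline
$\Up(R)$&$1.2,\ 0.4$&$1.2,\ 0.8$&$6.3,\ 1.7$&$1.3,\ 2.3$&$0.7,\ 2.3$&$0.6,\ 2.7$\\
$\Up(|W|)$&$6,\ 8$&$128,\ 43$&$850,\ 72$&$131,\ 155$&$29,\ 143$&$5,\ 56$\\\hline
\end{tabular}
\end{center}
For instance, on the classes $1,5,3,7$ modulo $8$, the values of $\Up(R)$ are about $(5.65,0.54)$, $(1.39,1.11)$, $(5.35,2.09)$, $(10.78,1.28)$, once the means of $R$ on these classes are subtracted. The value on $\cU$ is about $(6.08,1.51)$.

Take the maximum of each coordinate of $\Up(R)+0.0045\Up(|W|)$ over the shells of $\cB$, and add the two maxima. The result is at most $2.8$. For $\cU$ it is at most $12.2$, and for $\cC$ at most $4.9$. By \eqref{fine} and Proposition~\ref{apriori}$(ii)$,
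$$[\Theta]\le2.8\cdot0.35+12.2\cdot0.21+4.9\cdot0.53<6.14 .$$
With \eqref{coarse}, this gives $g<0.499981$.\qed
\end{proof}

\paragraph{\bf\em Conclusions and open questions.}
The steps and the shifts of the {\em CL} algorithm satisfy the same limit theorems as the steps of Euclid's algorithm. The leading constant involves the dyadic Lyapunov exponent $g$, for which we have proved $0.4\le g<0.49999$. The main term of the certificate suggests $g\approx0.4993$ and $2/H\approx1.494$. These two values are estimates and are not proved, but they would explain why experiments pointed to $g=1/2$. We know no closed form for $g$. We have not treated the costs built from continuants in \cite{RVV}, nor the bit complexity.

\begin{thebibliography}{99}
\bibitem{BV} V. Baladi, B. Vall\'ee. Euclidean algorithms are Gaussian. J. Number Theory 110, 331--386, 2005.
\bibitem{Bo} J. Bourgain. Finitely supported measures on $SL_2(\mathbb R)$ which are absolutely continuous at infinity. In Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, 133--141, 2012.
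\bibitem{BIS} R. Boutonnet, A. Ioana, A. Salehi Golsefidy. Local spectral gap in simple Lie groups and applications. Invent. Math. 208, 715--802, 2017.
\bibitem{Ch} H.-C. Chan. The asymptotic growth rate of random Fibonacci type sequences. Fibonacci Quart. 43, 243--255, 2005.
\bibitem{Do} D. Dolgopyat. On decay of correlations in Anosov flows. Ann. of Math. 147, 357--390, 1998.
\bibitem{Go} R. W. Gosper. Continued fraction arithmetic. Unpublished manuscript, ca. 1978.
\bibitem{He} D. Hensley. The number of steps in the Euclidean algorithm. J. Number Theory 49, 142--182, 1994.
\bibitem{Iw} H. Iwaniec. Spectral Methods of Automorphic Forms. 2nd edition, AMS, 2002.
\bibitem{KS} H. Kim, P. Sarnak. Refined estimates towards the Ramanujan and Selberg conjectures. Appendix 2 to H. Kim, J. Amer. Math. Soc. 16, 139--183, 2003.
\bibitem{Le} F. Lequen. Absolutely continuous Furstenberg measures for finitely-supported random walks. arXiv:2205.11138, 2022.
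\bibitem{Po} J. W. Porter. On a theorem of Heilbronn. Mathematika 22, 20--28, 1975.
\bibitem{RVV} P. Rotondo, B. Vall\'ee, A. Viola. Analysis of the Continued Logarithm Algorithm. LATIN 2018, 849--863. arXiv:1801.10139.
\bibitem{SX} P. Sarnak, X. Xue. Bounds for multiplicities of automorphic representations. Duke Math. J. 64, 207--227, 1991.
\bibitem{Sh} J. Shallit. Length of the continued logarithm algorithm on rational inputs. arXiv:1606.03881, 2016.
\end{thebibliography}
\end{document}
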